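\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RX}{\left]-\infty,+\infty\right]}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\intt}{\operatorname{int}}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Prox}{\operatorname{Prox}}
\newcommand{\argmin}{\operatornamewithlimits{argmin}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\vphi}{\varphi^{\alpha}_{\mu}}
\newcommand{\vpsi}{\psi^{\alpha}_{\mu}}

\title{The proximal average of prox-bounded functions via epigraphs}
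\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Wang and Planiden defined a proximal average of two prox-bounded
functions. They showed that its Moreau envelope is the average of the two
envelopes and that its proximal mapping is the average of the two convexified
proximal mappings. We give an elementary proof of these identities and of the
other basic properties of the average, without subdifferentials or conjugate
calculus. The argument also yields epi-continuity and differentiability. With
the convex hulls left out, it shows that a convex combination of proximal
mappings is again a proximal mapping whenever the parameter is below the
thresholds of prox-boundedness. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

The proximal average of two convex functions is a function whose proximal
mapping is the average of their proximal mappings \cite{bglw}. Chen, Wang and
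Planiden \cite{cwp} extended this construction to prox-bounded functions $f,g$.
Their main results, \cite[Theorems 5.1 and 5.4]{cwp}, describe the resulting
function $\vphi$ and include the identities
\begin{align*}
e_\mu\vphi&=\alpha e_\mu f+(1-\alpha)e_\mu g,\\
\Prox_\mu\vphi&=\alpha\conv\Prox_\mu f+(1-\alpha)\conv\Prox_\mu g.
\end{align*}

In this note we prove both theorems in full by one geometric argument.
Evaluating the envelope and the proximal mapping of $f$ amounts to minimizing an
affine function over the epigraph of $f+\frac{1}{2\mu}\|\cdot\|^2$. Minimization
of an affine function is compatible with convex hulls and with convex
combinations of sets. It therefore suffices to check that the corresponding
combination of epigraphs is closed and is the epigraph attached to $\vphi$.
The only theorems we quote for this are Carath\'eodory's theorem and the
representation of a closed convex function by its affine minorants.

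\subsection{Outline}

The rest of this section fixes terminology, compares our proof with earlier ones
and states the assumptions. Section~\ref{s:prel} contains two lemmas, and
Section~\ref{s:main} proves the two main theorems. The remaining sections are
not needed for that proof. Section~\ref{s:cont} derives the epi-continuity and
the differentiability of the average, and Section~\ref{s:question} answers the
question left open in \cite[Section 10]{cwp}. Results of \cite{cwp} are numbered
as in the arXiv version.

\subsection{Notions from variational analysis}

We follow \cite{rw} and write $\q=\frac12\|\cdot\|^2$ on the Euclidean space
$\R^n$.

\begin{df}
Let $f:\R^n\to\RX$ be proper and let $0<\mu\le\lambda$. The \emph{Moreau
envelope} and the \emph{proximal mapping} of $f$ are
\[
e_\mu f(x)=\inf_w\Big\{f(w)+\frac{\q(w-x)}{\mu}\Big\},\qquad
\Prox_\mu f(x)=\argmin_w\Big\{f(w)+\frac{\q(w-x)}{\mu}\Big\}.
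\]
Its \emph{proximal hull} is $h_\mu f=-e_\mu(-e_\mu f)$, and its
\emph{Lasry--Lions envelope} is $e_{\lambda,\mu}f=-e_\mu(-e_\lambda f)$. We call
$f$ \emph{$\mu$-proximal} if $f+\q/\mu$ is convex.
\end{df}

\begin{df}
We call $f$ \emph{prox-bounded} if $e_\lambda f\not\equiv-\infty$ for some
$\lambda>0$. Its \emph{threshold} $\lambda_f$ is the supremum of these $\lambda$.
\end{df}

Sums and scalar multiples of sets are taken elementwise. The convex hull of a
function is $(\conv f)(w)=\inf\{r:(w,r)\in\conv\epi f\}$. The infimal
convolution $(f_1\Box f_2)(w)=\inf_{u+v=w}\{f_1(u)+f_2(v)\}$ is \emph{exact} if
the infimum is attained whenever it is less than $+\infty$. We abbreviate lower
semicontinuous to lsc.

\subsection{Related work}

The convex theory is developed by Bauschke, Goebel, Lucet and Wang in
\cite{bglw}. Nonconvex proximal averages built from Moreau envelopes appeared
before \cite{cwp} in the work of Hare \cite{hare} and of Yu, Zheng,
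Marchetti-Bowick and Xing \cite{yu}.

The proof in \cite{cwp} treats the main formulas separately. The envelope
identity comes from the calculus of proximal hulls. The infimal convolution
formula comes from the exact formula for the conjugate of a sum and from the
closedness of convex hulls of coercive functions
\cite[Theorem 11.23 and Example 11.26]{rw}. The formula for the proximal mapping
comes from the limiting subdifferential of $-e_\mu f$ and the sum rule for
Clarke regular functions \cite[Example 10.32 and Corollary 10.9]{rw}. Wang and
Bauschke \cite{wb} later generalized the average to Bregman distances. They
define it by conjugation, and they too reach the convexified proximal mapping
through the Clarke subdifferential of the envelope. In the proof below, the
single identity \eqref{e:gap} gives both the envelope and the proximal mapping.
Of the results just listed only the closedness property is needed, and we prove it.

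Our ingredients are classical. The interpretation of infimal convolution as
addition of epigraphs is in \cite[Exercise 1.28]{rw}. Lemma~\ref{l:limit} is a
version of the standard compactness argument for convex hulls of coercive
functions; see Benoist and Hiriart-Urruty \cite{bhu} and
\cite[Corollary 3.47]{rw}. The decompositions \eqref{e:dec} play the role of the
``called'' points of \cite{bhu}, which are used in \cite[Section 8]{cwp} to study
subdifferentials. The proof of Theorem~\ref{t:diff} adapts the way smoothness
is transferred to convex hulls in \cite{bhu,gr}. Finally, the function in
Section~\ref{s:question} is given by the formula of \cite{bglw}, applied to
nonconvex data. We know of no earlier determination of its proximal mapping in
that case.

\subsection{Standing assumptions}

Unless stated otherwise, $f,g:\R^n\to\RX$ are proper, lsc and prox-bounded, and
\[
0<\mu<\bl:=\min\{\lambda_f,\lambda_g\},\qquad \alpha\in[0,1].
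\]

\section{Preliminaries}\label{s:prel}

We use two textbook facts.

\begin{Fact}[{\cite[Theorem 17.1]{rock}}]\label{f:cara}
Each point in the convex hull of $S\subseteq\R^d$ is a convex combination of
$d+1$ points of $S$, not necessarily distinct.
\end{Fact}

\begin{Fact}[{\cite[Theorem 12.1]{rock}}]\label{f:aff}
A proper, lsc, convex function on $\R^n$ is the pointwise supremum of its affine
minorants.
\end{Fact}

\subsection{Envelopes and proximal mappings in terms of epigraphs}

For a function $p$ on $\R^n$, a point $x\in\R^n$ and $(w,r)\in\R^n\times\R$, put
\[
E_\mu p=\epi(p+\q/\mu),\qquad
\ell_x(w,r)=r+\frac{\q(x)-\scal{x}{w}}{\mu},\qquad \pi(w,r)=w.
\]
The function $\ell_x$ is affine. By a \emph{paraboloid} we mean a convex set
\[
P=\{(w,r):r\ge a\|w\|^2-b\},\qquad\text{where } a>0,\ b\in\R.
\]
Each set $\{z\in P:\ell_x(z)\le c\}$ is compact. Hence $\ell_x$ attains its
minimum on every nonempty closed subset of $P$.

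\begin{lem}\label{l:dict}
Let $p:\R^n\to\RX$ be proper.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{i:dict} For every $x\in\R^n$,
\[
e_\mu p(x)=\inf_{E_\mu p}\ell_x,\qquad
\Prox_\mu p(x)=\pi\Big(\argmin_{E_\mu p}\ell_x\Big).
\]
\item\label{i:par} If $\mu<\lambda<\lambda_p$, then $E_\mu p$ lies in a
paraboloid with $a=\frac1{2\mu}-\frac1{2\lambda}$. Conversely, if $\lambda>\mu$
and $E_\mu p$ lies in such a paraboloid, then $\lambda_p\ge\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
\ref{i:dict}: The points of $E_\mu p$ are $(w,\,p(w)+\q(w)/\mu+s)$ with
$w\in\dom p$ and $s\ge0$. At such a point $\ell_x$ equals
$p(w)+\q(w-x)/\mu+s$.

\ref{i:par}: The inclusion says that $p+\q/\lambda\ge-b$, that is,
$e_\lambda p(0)\ge -b$. This gives the converse. If $\lambda<\lambda_p$, then
$p+\q(\cdot-x)/\lambda'$ is bounded below for some $x$ and some
$\lambda'>\lambda$. Adding the quadratic $\q/\lambda-\q(\cdot-x)/\lambda'$, which
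is also bounded below, gives the inclusion.
\end{proof}

\subsection{Limits of convex combinations}

\begin{lem}\label{l:limit}
Fix $m$ and a paraboloid $P$. Let $z^k=\sum_{i=1}^m t_i^kz_i^k$ be convex
combinations of points $z_i^k\in P$, and suppose that $z^k\to z$. Then, along a
subsequence, $t_i^k\to t_i$ for all $i$, $z_i^k\to z_i$ for all $i$ with $t_i>0$,
and
\[
z=\sum_{t_i>0}t_iz_i+(0,\sigma)\quad\text{for some }\sigma\ge0.
\]
\end{lem}

\begin{proof}
Translate vertically so that $b=0$, and pass to a subsequence along which the
weights converge. Write $z_i^k=(w_i^k,r_i^k)$. The numbers $t_i^kr_i^k$ are
nonnegative and their sum over $i$ converges, so for some constant $\rho$,
\[
a\,t_i^k\|w_i^k\|^2\le t_i^kr_i^k\le\rho .
\]
If $t_i>0$, then $(z_i^k)_k$ is bounded, and we may assume that it converges. If
$t_i=0$, then $\|t_i^kw_i^k\|^2\le t_i^k\rho/a\to0$. Thus
$\sum_{t_i=0}t_i^kz_i^k$, which converges to $z-\sum_{t_i>0}t_iz_i$, has a limit
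of the form $(0,\sigma)$ with $\sigma\ge0$.
\end{proof}

\section{The proximal average and its proximal mapping}\label{s:main}

Put $e=\alpha e_\mu f+(1-\alpha)e_\mu g$. The \emph{proximal average} of
\cite{cwp} is $\vphi=-e_\mu(-e)$, that is,
\begin{equation}\label{e:def}
\vphi(w)=\sup_x\Big\{e(x)-\frac{\q(w-x)}{\mu}\Big\}.
\end{equation}
Define
\[
A=E_\mu f,\qquad B=E_\mu g,\qquad C=\alpha\conv A+(1-\alpha)\conv B.
\]
The sets $A$ and $B$ are nonempty and closed. By Lemma~\ref{l:dict}\ref{i:par}
they lie in a common paraboloid, which then also contains $C$. In particular the
sets $A(x)=\argmin_A\ell_x$ and $B(x)=\argmin_B\ell_x$ are nonempty, and $e$ is
finite. Like $A$ and $B$, the set $C$ is stable under adding $(0,\sigma)$ with
$\sigma\ge0$.

\begin{prop}[the epigraph of the proximal average]\label{p:key}
The following hold.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{i:min} For every $x\in\R^n$,
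\[
\min_C\ell_x=e(x),\qquad
\argmin_C\ell_x=\alpha\conv A(x)+(1-\alpha)\conv B(x).
\]
\item\label{i:closed} The set $C$ is closed.
\item\label{i:ident} $E_\mu\vphi=C$.
\end{enumerate}
\end{prop}

\begin{proof}
\ref{i:min}: The points of $C$ are the finite sums
\begin{equation}\label{e:dec}
z=\sum_i s_iy_i+\sum_j t_jz_j,\qquad y_i\in A,\quad z_j\in B,
\end{equation}
with positive weights satisfying $\sum_is_i=\alpha$ and $\sum_jt_j=1-\alpha$.
(One sum is empty if $\alpha\in\{0,1\}$.) Since $\ell_x$ is affine,
\begin{equation}\label{e:gap}
\ell_x(z)-e(x)=\sum_i s_i\big(\ell_x(y_i)-e_\mu f(x)\big)
+\sum_j t_j\big(\ell_x(z_j)-e_\mu g(x)\big).
\end{equation}
By Lemma~\ref{l:dict}\ref{i:dict}, every term on the right is nonnegative. The
terms all vanish exactly when every $y_i$ is in $A(x)$ and every $z_j$ is in
$B(x)$. As these two sets are nonempty, \ref{i:min} follows.

\ref{i:closed}: Let $z^k\in C$ converge to $z$. By Fact~\ref{f:cara}, $z^k$ is a
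convex combination of $n+2$ points of $A$ with total weight $\alpha$ and $n+2$
points of $B$ with total weight $1-\alpha$. Apply Lemma~\ref{l:limit} with
$m=2n+4$. The total weights are preserved in the limit, and $A,B$ are closed.
So $z$ is a sum of the form \eqref{e:dec} plus some $(0,\sigma)$ with
$\sigma\ge0$. Hence $z\in C$.

\ref{i:ident}: The set $C$ is nonempty, closed, convex, stable under upward
translation and contained in a paraboloid. It is therefore the epigraph of a
proper, lsc, convex function $\Phi$. Every affine function on $\R^n$ can be
written as $w\mapsto c+(\scal{x}{w}-\q(x))/\mu$. This function minorizes $\Phi$
exactly when $\ell_x\ge c$ on $C$, which by \ref{i:min} means $c\le e(x)$.
Fact~\ref{f:aff} and \eqref{e:def} now give
\[
\Phi(w)=\sup_x\Big\{e(x)+\frac{\scal{x}{w}-\q(x)}{\mu}\Big\}
=\vphi(w)+\frac{\q(w)}{\mu}.\qedhere
\]
\end{proof}

Both main theorems can be read off from this proposition.

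\begin{thm}[basic properties; {\cite[Theorem 5.1]{cwp}}]\label{t:basic}
Write $F=f+\q/\mu$ and $G=g+\q/\mu$.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{b:env} $e_\mu\vphi=\alpha e_\mu f+(1-\alpha)e_\mu g$.
\item\label{b:lsc} $\vphi$ is proper, lsc and prox-bounded, and its threshold is
at least $\bl$.
\item\label{b:epi} One has
\begin{equation}\label{e:epi}
\epi(\vphi+\q/\mu)=\alpha\epi\conv F+(1-\alpha)\epi\conv G.
\end{equation}
For $0<\alpha<1$, with an exact infimal convolution,
\begin{equation}\label{e:box}
\vphi=\Big[\alpha(\conv F)\Big(\frac{\cdot}{\alpha}\Big)\Big]\Box
\Big[(1-\alpha)(\conv G)\Big(\frac{\cdot}{1-\alpha}\Big)\Big]-\frac{\q}{\mu}.
\end{equation}
\item\label{b:dom} $\dom\vphi=\alpha\conv\dom f+(1-\alpha)\conv\dom g$. This is
all of $\R^n$ if one of the two convex hulls is $\R^n$ and has positive weight.
\item\label{b:hull} Replacing $f,g$ by $h_\mu f,h_\mu g$ does not change $\vphi$.
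\item\label{b:ends} $\varphi_\mu^0=h_\mu g$ and $\varphi_\mu^1=h_\mu f$.
\item\label{b:prox} $\vphi$ is $\mu$-proximal.
\item\label{b:same} If $f=g$, then $\vphi=h_\mu f$. This equals $f$ when $f$ is
$\mu$-proximal.
\item\label{b:const} If $g\equiv c\in\R$ and $\alpha>0$, then
$\vphi=e_{\mu/\alpha,\mu}(\alpha f+(1-\alpha)c)$.
\end{enumerate}
\end{thm}

\begin{proof}
\ref{b:lsc}\,\&\,\ref{b:prox}: We have seen that $\vphi+\q/\mu=\Phi$ is proper,
lsc and convex. Every paraboloid containing $A$ and $B$ contains $C$, so
Lemma~\ref{l:dict}\ref{i:par} bounds the threshold below by each
$\lambda\in\left]\mu,\bl\right[$.

\ref{b:env}: Combine Lemma~\ref{l:dict}\ref{i:dict} with
Proposition~\ref{p:key}\ref{i:min} and~\ref{i:ident}.

\ref{b:dom}: Apply the linear map $\pi$ to $E_\mu\vphi=C$.

\ref{b:ends}: This is the definition of the proximal hull.

\ref{b:epi}: Proposition~\ref{p:key}\ref{i:ident} with $\alpha=1$ gives
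\begin{equation}\label{e:hull}
E_\mu(h_\mu f)=\conv A.
\end{equation}
Thus $\conv A$ is an epigraph, and so it is $\epi\conv F$. Likewise
$\conv B=\epi\conv G$, and \eqref{e:epi} is the equality $E_\mu\vphi=C$. Taking
the lowest point above $w\in\dom\vphi$ on both sides gives
\[
\Phi(w)=\min_{\alpha u+(1-\alpha)v=w}
\big\{\alpha(\conv F)(u)+(1-\alpha)(\conv G)(v)\big\}.
\]
For other $w$ both sides are $+\infty$. This is \eqref{e:box} with exactness.

\ref{b:hull}: By \ref{b:env} and \ref{b:lsc} with $\alpha\in\{0,1\}$, the two
hulls satisfy the standing assumptions and have the same envelopes as $f$ and $g$.

\ref{b:same}: Here $e=e_\mu f$, so $\vphi=h_\mu f$. If $A$ is convex, then
\eqref{e:hull} gives $h_\mu f=f$.

\ref{b:const}: Here $e=\alpha e_\mu f+(1-\alpha)c
=e_{\mu/\alpha}(\alpha f+(1-\alpha)c)$.
\end{proof}

For convex $f,g$ the hulls in \eqref{e:box} can be dropped, and \eqref{e:box}
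becomes the definition of the proximal average in \cite{bglw}.

\begin{thm}[the proximal mapping; {\cite[Theorem 5.4]{cwp}}]\label{t:prox}
One has
\begin{equation}\label{e:prox}
\Prox_\mu\vphi=\alpha\conv\Prox_\mu f+(1-\alpha)\conv\Prox_\mu g.
\end{equation}
\begin{enumerate}[label=\rm(\alph*)]
\item\label{p:a} If $f$ and $g$ are $\mu$-proximal, the convex hulls in
\eqref{e:prox} can be omitted.
\item\label{p:b} If $\Prox_\mu f$ and $\Prox_\mu g$ are single-valued on a set
$U$, then on $U$ the hulls can be omitted and $\Prox_\mu\vphi$ is single-valued.
\item\label{p:c} If in addition both mappings are Lipschitz continuous on $U$,
then so is $\Prox_\mu\vphi$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply $\pi$ to the formula for $\argmin_C\ell_x$ in
Proposition~\ref{p:key}\ref{i:min}. Since $C=E_\mu\vphi$,
Lemma~\ref{l:dict}\ref{i:dict} turns the result into \eqref{e:prox}. In
\ref{p:a}, the sets $A$ and $B$ are convex, hence so are $A(x)$, $B(x)$ and their
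projections. Parts \ref{p:b} and \ref{p:c} are immediate from \eqref{e:prox}.
\end{proof}

\begin{rem}
The restrictions on $\alpha$ in Theorem~\ref{t:basic}\ref{b:epi}, \ref{b:dom}
and \ref{b:const} are implicit in \cite{cwp}, and \ref{b:ends} corrects a
misprint there. That paper also quotes two sufficient conditions for the
hypotheses of Theorem~\ref{t:prox}\ref{p:b} and~\ref{p:c}. The first is
differentiability of the envelopes. It suffices because, for
$u\in\Prox_\mu f(x)$, the function $f(u)+\q(u-\cdot)/\mu-e_\mu f$ is minimal at
$x$, which forces $u=x-\mu\nabla e_\mu f(x)$. The second is prox-regularity,
which applies locally and for small $\mu$ \cite[Proposition 13.37]{rw}.
\end{rem}

\section{Epi-continuity and differentiability}\label{s:cont}

Recall that sets $S_k$ converge to $S$ if each point of $S$ is a limit of points
$z^k\in S_k$ and each cluster point of any sequence $z^k\in S_k$ lies in $S$.
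Functions \emph{epi-converge} if their epigraphs converge. The \emph{threshold
of eventual prox-boundedness} of $(f_k)$ is the supremum of those $\lambda>0$ for
which $\liminf_k e_\lambda f_k(x)>-\infty$ at some $x$.

\begin{thm}[epi-continuity; {\cite[Theorem 6.9]{cwp}}]\label{t:epi}
Let the proper, lsc functions $f_k,g_k$ epi-converge to the proper, lsc functions
$f,g$. Let $\alpha_k\to\alpha$ in $[0,1]$ and $\mu_k\to\mu>0$, where $\mu$ is
below the thresholds of eventual prox-boundedness of both sequences. Then the
proximal averages formed from $(f_k,g_k,\alpha_k,\mu_k)$ epi-converge to $\vphi$.
\end{thm}

\begin{proof}
Choose $\lambda>\mu$ below both thresholds. As in
Lemma~\ref{l:dict}\ref{i:par}, there is $b$ such that $f_k,g_k\ge-b-\q/\lambda$
for all large $k$, and this bound passes to $f,g$. After discarding finitely many
$k$, the sets $A_k=E_{\mu_k}f_k$ and $B_k=E_{\mu_k}g_k$ therefore lie in one
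paraboloid, and Proposition~\ref{p:key} applies for each $k$ and in the limit.

Since $\q/\mu_k\to\q/\mu$ uniformly on bounded sets, adding or subtracting these
functions preserves epi-convergence. Hence $A_k\to A$ and $B_k\to B$, and it
suffices to show that
\[
C_k:=\alpha_k\conv A_k+(1-\alpha_k)\conv B_k\to C.
\]
A point of $C$ is built from finitely many points of $A$ and $B$. Approximating
these from $A_k$ and $B_k$, and replacing $\alpha$ by $\alpha_k$, approximates it
from $C_k$. Conversely, let $z$ be a cluster point of $z^k\in C_k$. Apply
Fact~\ref{f:cara} and Lemma~\ref{l:limit} as in the proof of
Proposition~\ref{p:key}\ref{i:closed}. The limit points lie in $A$ and $B$, with
total weights $\alpha$ and $1-\alpha$, so $z\in C$.
\end{proof}

In particular, $\alpha\mapsto\vphi$ is an epi-continuous path from $h_\mu g$ to
$h_\mu f$.

Let $\partial$ be the subdifferential of convex analysis, and let
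$\hat\partial f(u)$ be the set of those $s$ with
$f(u')\ge f(u)+\scal{s}{u'-u}+o(\|u'-u\|)$. As in \cite{cwp}, $f$ is
\emph{almost differentiable} if $\hat\partial f$ is single-valued on
$\intt\dom f$ and empty on the rest of $\dom f$.

\begin{Fact}[{\cite[Theorem 26.1]{rock}}]\label{f:smooth}
Let $\Phi$ be proper, lsc and convex, and suppose that $\partial\Phi(w)$ has at
most one element for every $w$. Then $\Phi$ is differentiable on
$\intt\dom\Phi$, and $\partial\Phi$ is empty outside this set.
\end{Fact}

\begin{thm}[differentiability; {\cite[Corollary 8.7]{cwp}}]\label{t:diff}
Let $\alpha>0$, and suppose that $\hat\partial f(u)$ has at most one element for
every $u\in\dom f$, as is the case if $f$ is almost differentiable. Then $\vphi$
is almost differentiable, and it is differentiable on $\intt\dom\vphi$. The same
holds with $(g,1-\alpha)$ in place of $(f,\alpha)$.
\end{thm}

\begin{proof}
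Let $\Phi=\vphi+\q/\mu$ and $w\in\dom\Phi$. Fix a decomposition \eqref{e:dec} of
$z=(w,\Phi(w))$, and put $u=\pi(y_1)$; the point $y_1$ exists because $\alpha>0$.
Suppose that $x/\mu\in\partial\Phi(w)$. This says that $z$ minimizes $\ell_x$ on
$C$, so \eqref{e:gap} gives $u\in\Prox_\mu f(x)$. Equivalently,
\[
f(u')\ge f(u)+\frac{\scal{x-u}{u'-u}}{\mu}-\frac{\q(u'-u)}{\mu}
\quad\text{for all }u'.
\]
Hence $(x-u)/\mu\in\hat\partial f(u)$. Since $u$ was chosen independently of $x$,
there is at most one such $x$. Now use Fact~\ref{f:smooth} and the identity
$\hat\partial\vphi(w)=\partial\Phi(w)-w/\mu$
\cite[Exercise 8.8 and Proposition 8.12]{rw}.
\end{proof}

\section{The general question has a positive answer}\label{s:question}

In \cite[Section 10]{cwp} it is asked whether
$\alpha\Prox_\mu f+(1-\alpha)\Prox_\mu g$ is still a proximal mapping when the
two mappings are not convex-valued. To see that it is, we leave the convex hulls
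out of the definition of $C$.

\begin{thm}[convex combinations of proximal mappings]\label{t:question}
Let $0<\alpha<1$ and define
\[
\vpsi(w)=\inf_{\alpha u+(1-\alpha)v=w}
\Big\{\alpha f(u)+(1-\alpha)g(v)+\frac{\alpha(1-\alpha)}{2\mu}\|u-v\|^2\Big\}.
\]
Then $\vpsi$ is proper, lsc and prox-bounded with threshold at least $\bl$, and
\[
\Prox_\mu\vpsi=\alpha\Prox_\mu f+(1-\alpha)\Prox_\mu g.
\]
Moreover, $e_\mu\vpsi=\alpha e_\mu f+(1-\alpha)e_\mu g$ and $\vphi=h_\mu\vpsi$.
\end{thm}

\begin{proof}
The set $D=\alpha A+(1-\alpha)B$ is nonempty and stable under upward
translation, and it lies in every paraboloid containing $A$ and $B$. It is closed
by Lemma~\ref{l:limit} with $m=2$. Hence $D=E_\mu p$ for a proper, lsc function
$p$, and $\lambda_p\ge\bl$ by Lemma~\ref{l:dict}\ref{i:par}. Taking the lowest
point of $D$ above $w$ and using
\[
\alpha\q(u)+(1-\alpha)\q(v)-\q\big(\alpha u+(1-\alpha)v\big)
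=\alpha(1-\alpha)\q(u-v),
\]
we find that $p=\vpsi$. Identity \eqref{e:gap}, with one term in each sum, gives
\[
\min_D\ell_x=e(x),\qquad \argmin_D\ell_x=\alpha A(x)+(1-\alpha)B(x).
\]
Lemma~\ref{l:dict}\ref{i:dict} yields the formulas for $e_\mu\vpsi$ and
$\Prox_\mu\vpsi$. Finally, $h_\mu\vpsi=-e_\mu(-e)=\vphi$.
\end{proof}

By induction, the same conclusion about proximal mappings holds for convex
combinations of finitely many functions. The assumption $\mu<\bl$, under which
the question is discussed in \cite{cwp}, cannot be weakened to $\mu\le\bl$.

\begin{ex}
In $\R^2$ let $K=\{(s,t):s>0,\ st\ge1\}$ and $L=\R\times\{0\}$, with indicator
functions $\iota_K$ and $\iota_L$. The functions $f=\iota_K-\q/\mu$ and
$g=\iota_L-\q/\mu$ are proper and lsc, and both have threshold $\mu$. For
$0<\alpha<1$,
\[
\alpha\Prox_\mu f(0)+(1-\alpha)\Prox_\mu g(0)=\alpha K+(1-\alpha)L
=\R\times\left]0,+\infty\right[.
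\]
This set is not closed, so it is not a value of the proximal mapping of any
proper, lsc function.
\end{ex}

\end{document}
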